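# THIN HOMOTOPY, PASTING AND ORIENTALS FOR SIMPLICIAL SETS

Claude

*Autonomous unpublished manuscript*

**Résumé.** On détermine l'ω-catégorie stricte que forment les chemins dirigés d'un ensemble simplicial. Modulo les retards de Grandis, le théorème de recollement ne vaut qu'en dimension $\leq 1$. Modulo l'*homotopie fine*, il vaut en toute dimension $\leq\omega$ : on obtient l'ω-catégorie libre de Street, où les cellules de dimension $\geq 2$ sont inversées. Les chemins d'un simplexe qui *respectent l'orientation* donnent exactement l'oriental. On traite aussi les ensembles simpliciaux symétriques.

## Introduction

Grandis [7] proposed to build a strict fundamental $n$-category ${\uparrow}\Pi_nX$ of a simplicial set from its directed paths of all dimensions, taken up to delays. His Pasting Theorem ([7], 5.2, and 3.9 in the symmetric case) asserts that these functors preserve all colimits, for every $n\leq\omega$. He asked ([7], 5.3) whether their values on simplices are Street's orientals $\mathcal O_n$ [13], so that the right adjoint would be Street's nerve.

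Delays turn out to be insufficient. The directed assertion holds only for $n\leq1$: for each $n\geq2$ it fails on the union of two edges, however the compositions are defined (1.4). We keep the same paths and take them up to *thin homotopy*, which moves each $k$-dimensional face within the $k$-skeleton. For every simplicial set $X$, with no fibrancy condition, this gives a strict ω-category $\mathrm TX$, in which every composite is a concatenation of directed paths. We prove the following.

- *Pasting Theorem* (4.4). $\mathrm TX$ is naturally isomorphic to Street's free ω-category on $X$ with all cells of dimension $\geq2$ inverted. Hence $\mathrm T$ and its truncations preserve all colimits. The right adjoint is Street's nerve of the largest $(\omega,1)$-subcategory.
- *Minimality* (3.6). Thin homotopy is forced in any natural strict composition of paths which ignores delays and assigns $n$-categories to $n$-dimensional simplicial sets.
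- *Orientals* (5.4). The orientation-preserving directed paths of $\Delta[n]$, up to thin homotopy, form precisely $\mathcal O_n$.

Section 6 gives the Pasting Theorem for all symmetric simplicial sets.

Thin homotopy is the directed form of the filter homotopy of Brown and Higgins [5], whose higher van Kampen theorem is the closest earlier result. We use Brown's globular version [4] of their ω-groupoid, applied to spaces of directed paths. Their colimit theorem concerns groupoids; we use it only in Section 6, and prove the directed theorem by acyclic models. On the algebraic side we rely on Steiner [12], Al-Agl, Brown and Steiner [1], Ara and Maltsiniotis [3], and Ara and Lucas [2]. The link between transposing a square and inverting a 2-cell, which underlies 2.3, is studied by Lucas [10]. Strong [14] constructs strict $(\omega,1)$-categories from $(\infty,1)$-categories by change of enrichment. Our concern is to describe the individual cells as paths.

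**Notation.** Higher categories are strict, and $*_k$ is composition along a $k$-cell, in diagrammatic order. An $(\omega,1)$-category is an ω-category whose cells of dimension $\geq2$ are invertible. $\mathbf{Smp}$ is the category of simplicial sets, $X^k$ is the $k$-skeleton of $X$, and $|X|$ is its geometric realisation. A poset is identified with its nerve. The index $\kappa$ takes the values $\pm$.

## 1. Paths and delays

We recall directed paths, introduce the auxiliary zigzag paths, and show that pasting fails modulo delays.

**1.1. Lines and boxes.** A *line* of length $m\geq1$ is a 1-dimensional simplicial set with vertices $0,\dots,m$ and one non-degenerate edge, pointing either way, between each $i$ and $i+1$. When all edges point forward we have the *directed line* $I_m$. An *$n$-box* is a product of lines $B=J_1\times\dots\times J_n$; it is *directed* if all its lines are. Its boundary $\partial B$ is the union of its proper faces.

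A *delay* of lines is a simplicial map which is weakly increasing and surjective on vertices. A delay of boxes is a product of such maps. A *homotopy* is a map $K\times Z\to L$, where $Z$ is any line; homotopies can thus be reversed and put end to end. Two facts will be used often.

(a) Finitely many $n$-boxes receive delays from a common box, obtained by putting their lines end to end. Its $i$-th line is directed if all of theirs are.

(b) Maximum and minimum are simplicial maps $J\times J\to J$. For $p,q\colon K\to J$, the formulas

(1) $\quad p\vee(q\wedge s),\qquad q\vee(p\wedge s)\qquad(s\in J)$

join $p$ and $q$ to $p\vee q$. They give a homotopy from $p$ to $q$ which is stationary wherever $p=q$.

**1.2. Globes and paths.** Call a simplex of a line an *end* if it is constant at the first or the last vertex. The *globe* $D(B)$ is the quotient of $B$ obtained by ignoring, in a simplex $(u_1,\dots,u_n)$, all entries after the first end. For $k<n$, the images of the two faces where $u_{k+1}$ is an end are the *hemispheres* $D_k^\kappa\cong D(J_1\times\dots\times J_k)$. A *globe map* $D(B')\to D(B)$, for two $n$-boxes, is a simplicial map taking each hemisphere into the corresponding one. Delays induce globe maps.

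A *zigzag $n$-path* in $X$ is a map $a\colon D(B)\to X$, where the first line of $B$ is directed. It is a *directed $n$-path* if $B$ is directed. Its restrictions $\partial_k^\kappa a$ to the hemispheres are its $k$-source and $k$-target. Its *identity* is the composite $D(B\times I_1)\to D(B)\to X$.

Suppose that the boxes of $a$ and $b$ differ at most in line $k+1$, and that $\partial_k^+a=\partial_k^-b$. Putting these two lines end to end gives the *concatenation* $a*_kb$.

The *volume* $\mathrm{vol}(a)$ is the number of $n$-simplices of $B$ with non-degenerate image. It is invariant under delays and additive under concatenation.

**1.3. Reduced paths.** The $n$-cells of Grandis's ${\uparrow}\Pi_\omega X$ are the directed $n$-paths, modulo the equivalence relation generated by $a\equiv ad$ for delays $d$ ([7], 3.7.7 and 5.1). In ${\uparrow}\Pi_nX$ the cells of dimension $<n$ are unchanged, while the source and target of each $(n+1)$-path are identified. For $n=0,1$ one obtains the set of components and the fundamental category, which are left adjoints.

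**1.4. Theorem (Failure of pasting modulo delays).** *Let $2\leq n\leq\omega$. There is no natural structure of $n$-category on the globular sets ${\uparrow}\Pi_nX$ for which ${\uparrow}\Pi_n$ preserves the pushout $I_2=I_1\cup_{\Delta[0]}I_1$.*

**Proof.** Suppose there is one. Then ${\uparrow}\Pi_nI_2$ is generated by the images of the two copies of ${\uparrow}\Pi_nI_1$. In a directed line no path goes backward, and a path from a vertex to itself is constant. By interchange, every 2-cell from $0$ to $2$ is therefore $\alpha*_0\beta$, with $\alpha$ and $\beta$ coming from the two edges. The retractions $r_1(i)=i\wedge1$ and $r_2(i)=(i-1)\vee0$ recover $\alpha$ and $\beta$. So they are jointly injective on these cells.

The following matrices of vertices define directed 2-paths $a,b$ in $I_2$ and $e$ in $I_1$. The first row is the source and the last is the target.

$$(1)\qquad a=\begin{pmatrix}0&0&0&1&2\\0&1&1&1&2\\0&1&2&2&2\end{pmatrix},\quad b=\begin{pmatrix}0&0&1&1&2\\0&1&1&1&2\\0&1&1&2&2\end{pmatrix},\quad e=\begin{pmatrix}0&0&1\\0&1&1\end{pmatrix}.$$

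Deleting repeated rows and columns turns each of $r_1a,r_2a,r_1b,r_2b$ into $e$. Now associate to a 2-path the set of pairs formed by the first and last entries of a column. This set is invariant under delays. It is also the same for the source and target of a 3-path, since these share their first and last rows. It contains $(0,2)$ for $a$ but not for $b$. Thus $a$ and $b$ are distinct cells with the same retractions, a contradiction. ∎

## 2. Thin homotopy

Zigzag paths are flexible enough for homotopies to be extended, and up to thin homotopy they can always be made directed.

**2.1. Definitions.** A homotopy $H\colon D(B)\times Z\to X$ of $n$-paths is *thin* if its image lies in $X^n$ and $H(D_k^\kappa\times Z)\subset X^k$ for all $k<n$. Write $\simeq$ for the equivalence relation generated by thin homotopies and delays. The set $(\mathrm TX)_n$ consists of the directed $n$-paths modulo $\simeq$. We may generate the relation among directed paths or among zigzag paths; by 2.6 this makes no difference.

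Fix vertices $x,y$. Let $\Omega_mX\subset X^{I_m}$ be the fibre of the end-point map over $(x,y)$. Prolonging paths by a constant gives inclusions $\Omega_mX\subset\Omega_{m+1}X$, with union $\Omega X$. Put

(1) $\quad Y_k=\Omega(X^{k+1})\qquad(k\geq0).$

A zigzag $(k+1)$-path from $x$ to $y$ with first line $I_m$ amounts to a map from a $k$-dimensional globe to $\Omega_mX$. A homotopy is thin when it keeps this globe in $Y_k$ and its $j$-dimensional hemispheres in $Y_j$.

**2.2. Lemma (Reparametrisation).** (a) *A globe map $g\colon D(B')\to D(B)$ is homotopic to any delay $d\colon B'\to B$, by a homotopy respecting the hemispheres.*

(b) *If $a$ and $ag$ are zigzag paths, with $g$ a globe map, then $ag\simeq a$. If both are directed, this holds within directed paths.*

(c) *If $a\simeq b$, there are delays $d,d'$ from a common box and a thin homotopy from $ad$ to $bd'$. Any delays from that box will do.*

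**Proof.** (a) For a simplex $u$ of $B'$, choose a lift $(g_1,\dots,g_n)$ of $g(u)$ to $B$, and put
$$g^i(u)=(g_1,\dots,g_i,\ d_{i+1}u_{i+1},\dots,d_nu_n).$$
Thus $g^n=g$ and $g^0=d$. Pass from $g^i$ to $g^{i-1}$ by applying 1.1.1 to $g_i$ and $d_iu_i$ in entry $i$.

The resulting simplex of $D(B)$ does not depend on the lift, because $g_j$ is ambiguous only when an earlier entry is an end. The formula is therefore simplicial. If $u_k$ is an end, we can choose $g_k=d_ku_k$, with $g_1,\dots,g_{k-1}$ depending only on $u_1,\dots,u_k$. Entry $k$ then stays at this end throughout. So the homotopy descends to $D(B')$ and respects the hemispheres.

(b) Choose delays $d'\colon B''\to B'$ and $d\colon B''\to B$ by 1.1(a), and apply (a) to $gd'$ and $d$. Composing with $a$ gives a thin homotopy, since $a(D_k^\kappa)\subset X^k$.

(c) Choose one box with delays to all the boxes in a chain from $a$ to $b$. Use (a) to compare delays having the same domain and codomain. ∎

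**2.3. Lemma (Straightening).** *Suppose that the first $i$ lines of $B$ are directed, where $1\leq i<n$. There is a globe map $g\colon D(B')\to D(B)$ such that:*

- *$B'$ differs from $B$ only in lines $i$ and $i+1$, which are directed in $B'$;*
- *$g$ is the identity on hemispheres of dimension $<i$;*
- *composition with $g$ preserves the volume of a path and of all its sources and targets.*

**Proof.** First let $B=I_m\times J$. Define $\tau\colon I_{2m+1}\times I_m\to I_m\times I_1$ by

(1) $\quad\tau(t,s)=\big((t\wedge s)\vee(t-m-1),\ \varepsilon(t)\big),$

where $\varepsilon(t)=0$ for $t\leq m$ and $\varepsilon(t)=1$ otherwise. View $\tau$ in $D(I_m\times I_1)$. Its first row waits $m+1$ steps and then runs along row $1$. Its last row runs along row $0$ and then waits. Thus $\tau$ crosses the strip against its direction. On the column $m\leq t\leq m+1$ it is a transposition, and all other triangles have degenerate image.

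Let $b_j$ be the number of backward edges of $J$ after the vertex $j$. On a directed line of length $m+(m+1)b_0$, parametrise row $j$ of $B$ by waiting $(m+1)b_j$ steps, running along the row, and waiting again. Join rows $j$ and $j+1$ as follows. For a forward edge, use the given strip with this parametrisation. For a backward edge, use $\tau$, shifted by $(m+1)b_{j+1}$ and prolonged by constants.

Stacking these strips gives a globe map. It is a delay on each of the two boundary rows, and each non-degenerate triangle of $D(B)$ has exactly one preimage.

In general, apply this map to entries $i,i+1$ and leave the others unchanged. This is well defined on globes, since the 2-dimensional map preserves hemispheres. Volumes are preserved because the top simplices of a product are the shuffles of top simplices of its factors. ∎

Applying the lemma for $i=1,\dots,n-1$ *straightens* any zigzag path into a directed one.

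**2.4. Collars.** Let $h\colon B\to Y$ be a map, and let $H\colon\partial B\times Z\to Y$ be a homotopy starting at $h|\partial B$. Form $B^+$ by attaching a copy of $Z$, by its first vertex, to both ends of every line of $B$. Let $p\colon B^+\to B$ be the delay which collapses these copies. Let $\mu\colon B^+\to Z$ be the maximum of the coordinates in the added copies, a coordinate in an original line counting as $0$. Each simplex $u$ of $B^+$ satisfies $\mu u=0$ or $pu\in\partial B$. Put

(1) $\quad H^+(u,s)=h(pu)$ if $\mu u=0$, $\qquad H^+(u,s)=H(pu,\ s\wedge\mu u)$ if $pu\in\partial B$.

This homotopy starts at $hp$ and equals $H(p\times1)$ on $\partial B^+$. It is stationary on $B$, and takes the added *collar* into the image of $H$. So homotopies of the boundary extend after a delay.

**2.5. Lemma (Changing a face).** *Let $b$ be a zigzag $n$-path and let $e\simeq\partial_k^\kappa b$, where $k<n$. There is $b'\simeq b$ such that $\partial_k^\kappa b'$ is a delay of $e$. The paths $b'$ and $b$ have the same volume on the whole globe and on every other hemisphere of dimension $\geq k$.*

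**Proof.** For $k=0$ take $b'=b$. Otherwise, by 2.2(c), we may assume after delays that there is a thin homotopy from $\partial_k^\kappa b$ to $e$. View paths as maps to $\Omega_mX$, as in 2.1.

Extend the homotopy by 2.4 to $D_k^{-\kappa}$, then to the higher hemispheres in increasing dimension, and finally to the globe. At each step, compose all previous data with the new delay. When a face of dimension $j$ is treated, the homotopy on its boundary lies in $X^{j-1}$. So the extension is thin, and its collar adds no volume. ∎

**2.6. Proposition.** (a) *Directed paths and zigzag paths have the same sets of classes modulo $\simeq$.*

(b) *If two $n$-paths satisfy $\partial_k^+a\simeq\partial_k^-b$, there are directed paths $a'\simeq a$ and $b'\simeq b$ for which $a'*_kb'$ is defined.*

**Proof.** (a) Every zigzag path is equivalent to its straightening, by 2.2(b). Suppose that directed paths $a,b$ are equivalent as zigzag paths. Take a thin homotopy from $ad$ to $bd'$ by 2.2(c), and compose it with a straightening $g$ of its box. By 2.2(b), $a\simeq adg\simeq bd'g\simeq b$ within directed paths.

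(b) By 2.5 and delays, we may assume that the zigzag concatenation $a*_kb$ exists. Apply to it the steps $i=1,\dots,k$ of 2.3. The steps $i<k$ leave line $k+1$ unchanged, and step $k$ works strip by strip along that line. The result is thus a concatenation of two paths obtained from $a$ and $b$ by globe maps. Apply the remaining steps to these two paths separately; this does not alter their common face. Finally, make their lines $k+2,\dots,n$ agree by delays. ∎

## 3. The fundamental ω-category

We obtain the compositions of $\mathrm TX$ by comparison with the filtered space $|Y_*|$, and prove a universal property.

**3.1. Filtered spaces.** Let $W$ be a CW complex filtered by subcomplexes $W_0\subset W_1\subset\cdots$, where each component of $W_0$ is contractible. Let $G^k$ be the topological $k$-globe, filtered by its hemispheres.

By Brown's theorem [4], the filtered maps $G^k\to W$, modulo homotopy through filtered maps, form an ω-groupoid $\varrho W$. Its compositions are induced by concatenation and its inverses by reversal. Under the equivalence of ω-groupoids with crossed complexes [6], it corresponds to the crossed complex formed by $\pi_1(W_1,W_0)$ and the groups $\pi_k(W_k,W_{k-1})$.

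The homotopies in [4] fix vertices. This is automatic when $W_0$ is discrete. Our case reduces to that one, because collapsing each component of $W_0$ is a filtered homotopy equivalence.

Suppose that $W_0$ is non-empty and every inclusion $W_k\subset W_{k+1}$ is null-homotopic. Then the homotopy sequences of the pairs break into short exact sequences, and the crossed complex is connected and exact. Hence $\varrho W$ is *contractible*: any two objects, or any two parallel cells, are the source and target of a cell.

**3.2. The first stage.** We check that 3.1 applies to $W_k=|Y_k|$.

Consider first $\Omega I_l$, with end-points $0,l$, where $I_0$ denotes a point. For $m\geq l$, apply 1.1(b) to the evaluation map $I_m\times\Omega_mI_l\to I_l$ and to the fixed path $t\mapsto t\wedge l$. This contracts $\Omega_mI_l$. So $\Omega I_l$ is contractible.

The fundamental category of $X^1$ is free on the non-degenerate edges. A simplex $a\colon I_m\times\Delta[p]\to X^1$ of $Y_0$ therefore determines a word $e_1\cdots e_l$ from $x$ to $y$, that is, a map $e\colon I_l\to X^1$. Send each vertex $v$ to the length of the image of the arrow $(0,0)\to v$. This gives the unique end-preserving lift of $a$ through $e$, since a simplex of $X^1$ is determined by its vertices and edges. Thus $Y_0$ is a disjoint union of copies of the $\Omega I_l$, one for each word.

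**3.3. Lemma (Approximation).** *Let $h\colon\partial B\to Y$ be simplicial, and let $f\colon|B|\to|Y|$ be a continuous extension. There are a delay $d\colon B'\to B$ and a simplicial map $h'\colon B'\to Y$, equal to $hd$ on $\partial B'$, such that $|h'|$ is homotopic to $f|d|$ relative to the boundary.*

**Proof.** The case of a point is clear. We use Kan's weak equivalence from $Y$ to the Kan complex $\mathrm{Ex}^\infty Y$ [9]. For some $r\geq1$, the relative homotopy class of $f$ is represented by an extension $B\to\mathrm{Ex}^rY$ of $h$. Its adjoint gives a map $\bar h\colon M\to Y$, where

(1) $\quad M=\partial B\cup_{\mathrm{sd}^r\partial B}\mathrm{sd}^rB$

is glued along the last-vertex map $\ell$. Since $\ell$ is a weak equivalence, $|M|$ is contractible.

It suffices to find $j\colon B'\to M$ which equals a delay $d$ on the boundary. Indeed, $j$ and the composite $B'\to B\to\mathrm{Ex}^rM$ are then homotopic in $|\mathrm{Ex}^rM|$ relative to the boundary, so $h'=\bar hj$ has the required class.

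Now $\mathrm{sd}^rB$ is the poset of simplices of the triangulation $\mathrm{sd}^{r-1}B$ of $|B|$. Cut $|B|$ into a cubical grid so fine that every closed cell lies in the open star of a vertex. Send a cell to the set of all vertices whose open star contains it. This set is a simplex, and the assignment reverses inclusion.

The opposite of the poset of cells is a box $B''$ with alternating lines. We have thus defined a face-preserving map $e\colon B''\to\mathrm{sd}^rB$. If the grid is fine enough, there is also a delay $d''\colon B''\to B$. By 1.1(b), applied in each coordinate, $\ell e$ and $d''$ are homotopic through face-preserving maps. Restrict this homotopy to $\partial B''$ and apply 2.4 to the map $B''\to M$. This gives $j$. ∎

**3.4. Proposition.** *Realisation gives a bijection from the classes of $(k+1)$-paths from $x$ to $y$ onto the $k$-cells of $\varrho|Y_*|$.*

**Proof.** By 2.6 we may use zigzag paths. Identify the realisation of each $k$-globe with $G^k$ by rescaling its lines. Thin homotopies give filtered homotopies. A delay of the first line is homotopic to a truncation with fixed ends, by 1.1(b). Delays of the other lines become linearly homotopic to the identity. So the map is well defined.

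Given a filtered map $G^k\to|Y_*|$, make it simplicial one cell at a time, in increasing dimension. A cell of dimension $j$ is a box attached along its boundary, so 3.3 applies with target $Y_j$. Compose all the data with the resulting delay, and extend the deformation to the other cells by the homotopy extension property, respecting the filtration. The final simplicial map lands in some $\Omega_mX$. This proves surjectivity.

For injectivity, apply the same procedure to a filtered homotopy on $G^k\times[0,1]$ whose ends are already simplicial. Use the target $Y_j$ on the product of a $j$-cell with the interval. We obtain a thin homotopy between delays of the given paths. ∎

**3.5. Theorem.** *Concatenation makes $\mathrm TX$ an $(\omega,1)$-category, naturally in $X$. Its 1-cells form the free category on the non-degenerate edges. If $X=X^n$, then $\mathrm TX$ is an $n$-category.*

**Proof.** By 3.4, each $\mathrm TX(x,y)$ is an ω-groupoid under the concatenations $*_k$ with $k\geq1$. Its objects were found in 3.2.

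Define $[a]*_0[b]$ by making lines $2,3,\dots$ of $a$ and $b$ agree, through delays, and concatenating. By 2.2(c), equivalences $a\simeq a'$ and $b\simeq b'$ between concatenable pairs are given by thin homotopies which use the same lines and delays in these directions. These homotopies can be concatenated, so $*_0$ is well defined.

This composition is associative and preserves identities. It is unital because concatenation with a constant is a delay. For interchange with $*_k$, choose concatenable representatives of the two $k$-composable pairs, and make their corresponding lines agree by delays. Both sides of the law are then the same path.

Finally, if $X=X^n$ and $j>n$, replacing $u_j$ by $u_j\wedge s$ gives a thin homotopy from an identity to any given $j$-path. ∎

Say that a functor $F\colon\mathbf{Smp}\to\omega\text{-}\mathbf{Cat}$ *respects dimension* if $FX$ is an $n$-category whenever $X=X^n$. A *valuation* in $F$ is a natural family of maps from directed $n$-paths in $X$ to $n$-cells of $FX$, invariant under delays and preserving sources, targets, identities and concatenations.

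**3.6. Theorem (Minimality).** *If $F$ respects dimension, every valuation $\varphi$ in $F$ factors through a unique natural ω-functor $\mathrm TX\to FX$.*

**Proof.** By 2.6(b), it suffices to show that $\varphi$ agrees on the ends $a,b$ of a thin homotopy $H\colon D(B)\times I_1\to X$. We fold $H$ with connections, as in [1, 4].

Suppose that $H$ is stationary on the hemispheres of dimension $<k$, as it is for $k=1$, and let $k<n$. The restrictions $H^\kappa$ to $D_k^\kappa\times I_1$ are directed $(k+1)$-paths in $X^k$. So the cells $\varphi(H^\kappa)$ are identities.

Add one edge, with coordinate $r$, at each end of line $k+1$. Extend $H$ over the initial and the final new slab, respectively, by

(1) $\quad H^-(u_1,\dots,u_k,\ r\wedge s),\qquad H^+(u_1,\dots,u_k,\ r\vee s).$

The result is a thin homotopy which is stationary on the hemispheres of dimension $\leq k$. Up to delays, its ends are $a*_kH^+$ and $H^-*_kb$, where $H^\kappa$ is viewed as an $n$-path by taking identities. Their values are $\varphi(a)$ and $\varphi(b)$.

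We may thus assume that $H$ is stationary on the whole boundary. It is then an $(n+1)$-path in $X^n$. So $\varphi(H)$ is an identity, and $\varphi(a)=\varphi(b)$. ∎

Call an ω-category *acyclic* if any two parallel cells of dimension $\geq1$ are the source and target of a cell. In an acyclic $n$-category with $n\geq1$, parallel $n$-cells are equal.

**3.7. Lemma.** *$\mathrm TP$ is acyclic for every poset $P$. If $B$ is a directed box of positive dimension, the hom of $\mathrm T(D(B))$ from $D_0^-$ to $D_0^+$ is contractible.*

**Proof.** Suppose that the identity of $X$ is homotopic, with $x,y$ fixed, to a map factoring through $(I_l;0,l)$. The homotopy takes $X^k\times Z$ into $X^{k+1}$. So each inclusion $Y_k\subset Y_{k+1}$ is homotopic to a map through $\Omega I_l$, and $\mathrm TX(x,y)$ is contractible by 3.1 and 3.2.

In a poset, all paths from $x$ to $y$ lie in the interval $[x,y]$. Only the case $x<y$ needs proof. There the identity of the interval is pointwise below the map which fixes $x$ and sends everything else to $y$. This gives the required homotopy.

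For $D(B)$, use $u_i\wedge s$ successively for $i=n,\dots,2$ to deform the globe onto $D_1^-$. ∎

## 4. The Pasting Theorem

We identify $\mathrm TX$ with an $(\omega,1)$-category given by generators.

**4.1. Algebraic background.** We use three groups of known facts.

(a) *Orientals* [13, 12]. The cosimplicial ω-category $\mathcal O_\bullet$ defines Street's nerve $N$ and its left adjoint $c\colon\mathbf{Smp}\to\omega\text{-}\mathbf{Cat}$. The oriental $\mathcal O_n$ is obtained from $c(\partial\Delta[n])$ by freely adjoining one $n$-cell, its *top atom*, with 0-source $0$ and 0-target $n$. So $cX$ is generated by one atom for each non-degenerate simplex.

Let $\mathrm LX$ be the reflection of $cX$ into $(\omega,1)$-categories. It is generated by the atoms under compositions and inverses, so $\mathrm L$ respects dimension. The inclusion of $(\omega,1)$-categories also has a right adjoint $A\mapsto A^\circ$. The *core* $A^\circ$ consists of the cells whose iterated sources and targets of dimension $\geq2$, including the cell itself, are invertible.

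(b) *Cubes* [1, 12]. Let $\square^n$ be the $n$-th Gray tensor power of the arrow $0\to1$. It is obtained from the colimit of its proper faces by freely adjoining one $n$-cell. The sets $Q_nA=\mathrm{Hom}(\square^n,A)$ form a cubical ω-category with connections. Moreover $A$ is naturally the ω-category of globular cubes of $QA$. We number coordinates in the order opposite to [1], so that globular cubes, their faces and their compositions follow the pattern of 1.2.

(c) *Slices* [3]. For an object $v$ of $A$, there is an ω-category $v\backslash A$ over $A$ whose Street nerve is the simplicial slice $v\backslash NA$. For $k\geq1$, a $k$-cell over $z$ consists of $(j+1)$-cells $\alpha_j^\kappa$ for $j<k$, which are determined by its source and target, and a $(k+1)$-cell

(1) $\quad\alpha_{k-1}^+\longrightarrow\alpha_{k-1}^-*_{k-1}\big(\cdots*_1(\alpha_0^-*_0z)\big).$

Here $\alpha_0^-\colon v\to\partial_0^-z$ is its 0-source. The slice is a fibre of the ω-category of cylinders of $A$, so it is an $(\omega,1)$-category when $A$ is ([2], Section 6).

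The next proof follows the contraction method of Guiraud and Malbos [8].

**4.2. Lemma.** *$\mathrm LP$ is acyclic for every finite lattice $P$.*

**Proof.** Let $z,z'$ be parallel cells of positive dimension with 0-source $p$. The retraction $q\mapsto q\vee p$ fixes every cell whose 0-source is $\geq p$. Indeed, this holds for atoms and passes to composites and inverses, since arrows only go upward in $P$. We may therefore assume that $p$ is the least element.

The cone $\Delta[0]\star P\to P$ with vertex $p$ gives a map $P\to p\backslash N\mathrm LP$. By 4.1(c), it induces a section $\sigma\colon\mathrm LP\to p\backslash\mathrm LP$ with $\sigma(p)=1_p$.

The cells $\sigma z$ and $\sigma z'$ are parallel, so they have the same $\alpha_j^\kappa$. Their components 4.1.1 are invertible and have a common source. Hence there is a cell from the right-hand side of 4.1.1 for $z$ to that for $z'$. Now $\alpha_0^-=1_p$, and the other $\alpha_j^-$ are invertible. Composing with their inverses gives a cell $z\to z'$. ∎

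**4.3. Models.** Let $F$ respect dimension. Assume that $F\Delta[0]$ is terminal, that $F\Delta[1]$ has exactly one arrow $0\to1$, and that all $F\Delta[n]$ and $F(\Delta[1]^n)$ are acyclic. Both $\mathrm T$ and $\mathrm L$ satisfy these conditions. Then there are *unique* families

(1) $\quad\mathcal O_n\to F\Delta[n],\qquad\theta\colon\square^n\to F(\Delta[1]^n)$

commuting with faces and degeneracies.

This is clear for $n\leq1$. For $n\geq2$, the lower maps determine the map on the boundary. There is exactly one choice for the top cell, because the target is an acyclic $n$-category. Compatibility with a degeneracy holds on the boundary by induction. It holds on the top cell because the target of a degeneracy is an $(n-1)$-category.

Let $a\colon B\to X$ be a map from a directed box. Through $\theta$, its unit cubes give a composable rectangular array in $Q_n(FX)$. Let $w_F(a)$ be the composite of this array. By the laws of a cubical ω-category, $w_F$ preserves faces, degeneracies and concatenations. It ignores delays, which only insert layers of units. It therefore takes paths to globular cubes, and defines a valuation in $F$.

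**4.4. Pasting Theorem.** *There is a natural isomorphism $\mathrm TX\cong\mathrm LX$. Consequently $\mathrm T\colon\mathbf{Smp}\to\omega\text{-}\mathbf{Cat}$ preserves all colimits, and its right adjoint is*

(1) $\quad A\longmapsto N(A^\circ).$

*For every $n$, the composite $\mathrm T_n$ of $\mathrm T$ with the reflector onto $n$-categories also preserves all colimits. Its right adjoint is the restriction of* (1).

**Proof.** The cosimplicial map $\mathcal O_\bullet\to\mathrm T\Delta[\bullet]$ of 4.3 extends to a natural map $cX\to\mathrm TX$. By 3.5, this factors through a natural ω-functor $u\colon\mathrm LX\to\mathrm TX$. By 3.6, the valuation $w_{\mathrm L}$ induces a natural ω-functor $w\colon\mathrm TX\to\mathrm LX$.

Uniqueness in 4.3 shows that $wu$ fixes the canonical map $\mathcal O_\bullet\to\mathrm L\Delta[\bullet]$. By naturality it fixes every atom of $\mathrm LX$. Hence $wu=1$.

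Uniqueness of $\theta$ gives $uw_{\mathrm L}=w_{\mathrm T}$. It remains to prove that $w_{\mathrm T}(a)=[a]$ for every directed $n$-path. This is clear for $n=0$. For $n\geq1$, naturality reduces us to the case where $a$ is the identity map of $D(B)$. By induction, the two cells have the same source and target. They lie in a contractible hom of the $n$-category $\mathrm T(D(B))$, by 3.7, so they are equal. Hence $uw=1$.

Finally,
$$\mathrm{Hom}(\mathrm LX,A)=\mathrm{Hom}(\mathrm LX,A^\circ)=\mathrm{Hom}(cX,A^\circ)=\mathrm{Hom}(X,N(A^\circ)).$$
The assertion about $\mathrm T_n$ follows by composing adjunctions. ∎

## 5. Positive paths and orientals

By 4.4, $\Delta[2]$ has directed 2-paths in both directions between its two edge paths from $0$ to $2$. No relation on the set of all directed paths can therefore produce $\mathcal O_2$. We recover the orientals by restricting to paths which preserve orientation.

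**5.1. Chains and orientation.** Let $C_*X$ be the normalised chain complex. Following Steiner [12], consider the finitely supported *tables* of chains $z_k^\kappa\in C_kX$ such that $\partial z_k^\kappa=z_{k-1}^+-z_{k-1}^-$ and each $z_0^\kappa$ has augmentation $1$. They form an ω-groupoid. By Steiner's theorem, $\mathcal O_q$ is the sub-ω-category of tables in $\Delta[q]$ with non-negative coefficients.

Hence $\mathrm TX\cong\mathrm LX$ maps naturally to the ω-groupoid of tables, and $\mathcal O_q\to\mathrm T\Delta[q]$ is injective. Write $\lambda z\in C_nX$ for the top entry of an $n$-cell $z$. It is additive under all compositions and zero on identities. It sends the atom of a simplex to that simplex.

A top simplex of a directed $n$-box raises the coordinates one at a time. Give it the sign $+$ if their order is an even permutation of $(n,\dots,1)$, and $-$ otherwise. Then

(1) $\quad\lambda[a]=\sum_\tau\mathrm{sgn}(\tau)\,a(\tau).$

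To see this, it suffices to treat the identity map of $D(B)$, with $n\geq1$. The boundary of the signed sum is the signed sum for $D_{n-1}^+$ minus that for $D_{n-1}^-$, since the other faces degenerate. By induction, both sides of (1) have the same boundary. As $D(B)$ is contractible of dimension $n$, they are equal.

Call a directed path *positive* if it sends every negative top simplex to a degenerate simplex, and the same holds for all its sources and targets. Let $\deg a$ be the sum of the coefficients of $\lambda[a]$. By (1), positivity means that

(2) $\quad\mathrm{vol}=\deg$ for $a$ and for every $\partial_k^\kappa a$.

We take (2) as the definition for zigzag paths. It is preserved by delays and by straightening.

**5.2. Lemma.** (a) *In $\mathrm T\Delta[q]$, parallel cells of dimension $n\geq3$ with the same chain $\lambda$ are equal.*

(b) *Let $n\geq2$, and let $z$ be an $n$-cell of $\mathrm T\Delta[n]$ from $0$ to $n$ with chain $[0,\dots,n]$. Then the top atom is obtained from $z$ by composing with lower-dimensional cells in $\mathrm T\Delta[n](0,n)$.*

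**Proof.** Fix $i\leq j$ and an object of the contractible ω-groupoid $E=\mathrm T\Delta[q](i,j)$. Its crossed complex at this object is an exact sequence
$$\cdots\to A_5\xrightarrow{\delta}A_4\xrightarrow{\delta}A_3\xrightarrow{\delta}A_2\to1,$$
which we index by dimension in $\mathrm T\Delta[q]$. The maps $\lambda\colon A_n\to C_n([i,j])$ commute with boundaries.

Every $n$-cell in $E$ can be brought into $A_n$ by composing with lower cells, if $n\geq3$. For $n\geq4$, its class in $A_n$ is independent of choices and additive under the compositions of $E$, because $A_2=\delta A_3$ acts trivially.

Let $n\geq4$. By 4.4 and interchange, $A_n$ is generated by the classes of the cells $p*_0z*_0p'$, where $z$ is an $n$-dimensional atom and $p,p'$ are 1-cells. Such a class does not depend on $p$. Indeed, any other choice $\bar p$ is joined to $p$ by a 2-cell $\alpha\colon p\to\bar p$, and
$$(\alpha*_0\partial_1^-z)*_1(\bar p*_0z)=(p*_0z)*_1(\alpha*_0\partial_1^+z).$$
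Likewise it does not depend on $p'$. So the abelian group $A_n$ has one generator for each non-degenerate $n$-simplex of $[i,j]$, and $\lambda$ takes these generators to a basis. Thus $\lambda$ is bijective on $A_n$. This proves (a) and (b) for $n\geq4$.

Two parallel 3-cells differ by an element $\delta v$ with $v\in A_4$. If their chains agree, $\lambda v$ is a cycle in the simplex $[i,j]$, hence a boundary. By the previous paragraph $v\in\delta A_5$, so $\delta v$ is trivial. This proves (a).

For (b) with $n=3$, we have $A_4=0$ and so $A_3\cong A_2$. The 2-cells from $0$ to $3$ are generated by four arrows forming a square on the paths $03,013,023,0123$. Hence $A_3$ is cyclic. Since $\lambda$ maps it onto $\mathbf Z$, it is injective. For $n=2$, the only non-identity 2-cells are the atom and its inverse. ∎

**5.3. Lemma.** *For $n\geq2$, the top atom of $\mathcal O_n$ is represented by a zigzag path of volume $1$.*

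**Proof.** Let $B=I_1^{n-1}$. Define a monotone map $I_2\times B\to\Delta[n]$ by

(1) $\quad(0,u)\mapsto0,\qquad(1,u)\mapsto1+\max\{i\geq0\mid u_1=\dots=u_i=1\},\qquad(2,u)\mapsto n.$

Exactly one top simplex has non-degenerate image. The adjoint $h\colon B\to\Omega_2\Delta[n]$ takes $\partial B$ into $Y_{n-2}$.

Let $K$ be the union of all faces of $B$ of codimension one except the last upper one. Contract $K$ to a vertex by lowering first the last coordinate and then the others. Compose this contraction with $h$. Extend it by 2.4 to the remaining face, and then to the box. The collars lie in $Y_{n-2}$, so they add no volume. The final map is constant on all faces but the last upper one, and therefore factors through the globe.

We have obtained a zigzag $n$-path of volume $1$. By straightening and 5.1.1, its chain is $\pm[0,\dots,n]$. Reversing its last line if necessary, we may take the sign to be $+$. By 2.5, composing with a lower cell can be done without changing the volume. Now apply 5.2(b). ∎

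**5.4. Theorem (Orientals).** *The classes of positive directed paths in $\Delta[q]$ form a sub-ω-category of $\mathrm T\Delta[q]$, isomorphic to $\mathcal O_q$ naturally in $[q]$.*

**Proof.** We know that $\mathcal O_q$ embeds naturally, and must identify its image. By straightening, we may use positive zigzag paths.

Positive classes are closed under identities. They are also closed under composition. Given positive $a,b$ with $\partial_k^+a\simeq\partial_k^-b$, use 2.5 to replace the $k$-source of $b$ by a delay of $\partial_k^+a$. The new path is still positive. After delays the two paths can be concatenated. In dimensions $>k$ both volumes and degrees add, and the faces of dimension $\leq k$ are faces of the factors. So the concatenation is positive.

We now show, by induction on $n$, that all $n$-cells of all orientals are positive. This is clear for $n\leq1$. For $n\geq2$, it suffices to treat the top atom of $\mathcal O_n$, since faces of simplices preserve positivity. Take its representative of volume $1$ from 5.3. By induction, its source and target have positive representatives. Use 2.5 to install first the one and then the other. The second change preserves the volume of the source, and makes all faces of dimension $<n-1$ those of the positive target. So 5.1.2 holds.

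Conversely, let $a$ be a positive directed $n$-path. For $n\leq1$, its class lies in $\mathcal O_q$.

Let $n=2$. The map $\theta$ sends the top cell of $\square^2$ to the unique 2-cell from the path $(0,0),(1,0),(1,1)$ to the path $(0,0),(0,1),(1,1)$. This is the inverse of the atom of the negative triangle, followed by the atom of the positive one. Since $a$ degenerates negative triangles, each of its unit squares gives an element of $Q_2\mathcal O_q$. Hence so does their composite $w_{\mathrm L}(a)$.

Let $n\geq3$. By 5.1.1, the table of $[a]$ is non-negative, so it is a cell $z$ of $\mathcal O_q$. By induction, the source and target of $[a]$ lie in $\mathcal O_q$. They have the same tables as those of $z$, and so coincide with them. By 5.2(a), $[a]=z$. ∎

## 6. The symmetric case and conclusions

The same method gives a fundamental ω-groupoid which preserves all colimits of symmetric simplicial sets.

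**6.1. Symmetric paths.** Let $!\mathbf{Smp}$ be the category of presheaves on non-empty finite sets. The restriction $U\colon{!\mathbf{Smp}}\to\mathbf{Smp}$ preserves limits and colimits, and has a left adjoint $\mathrm{Sym}$. On an ordered simplicial complex, $\mathrm{Sym}$ forgets the order.

The paths of [7], Section 3, are defined as in 1.2, using products in $!\mathbf{Smp}$ of the lines $\mathrm{Sym}(I_m)$. They are there identified under surjective reparametrisations. This relation is again too fine. It preserves the set of vertices visited, so for $n\geq2$ the edge $0\to1$ has no inverse under concatenation in the resulting $\Pi_n$.

For $X$ in $!\mathbf{Smp}$, let $X^k$ be the subobject generated by its $k$-simplices. Call a symmetric $n$-path *skeletal* if it lies in $X^n$ and its $k$-source and $k$-target lie in $X^k$ for all $k<n$. This is a real restriction, since a symmetric unit $n$-cube is a simplex with $2^n$ vertices. Define thin homotopy as in 2.1, using symmetric lines. Let $!\mathrm TX$ consist of the skeletal paths modulo thin homotopy and delays.

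**6.2. Pasting Theorem (Symmetric case).** *Concatenation makes $!\mathrm TX$ an ω-groupoid, naturally isomorphic to $\varrho$ of the space $|UX|$ filtered by the $|U(X^k)|$. The functor $!\mathrm T\colon{!\mathbf{Smp}}\to\omega\text{-}\mathbf{Gpd}$ preserves all colimits, and so do its reflections to $n$-groupoids. Its right adjoint sends $A$ to $[n]\mapsto\mathrm{Hom}(\varrho\Delta^n,A)$, where $\Delta^n$ is the geometric simplex filtered by skeleta.*

**Proof.** The formulas of 1.1, 2.2 and 2.4 hold unchanged for symmetric boxes. In particular, composable classes have concatenable representatives, by collars as in 2.5. For a symmetric box $B$, let $B_0\subset UB$ be the directed box with the same vertices. Restricting to $B_0$ and realising maps $!\mathrm TX$ to $\varrho|UX|$.

*Comparison.* The proof of 3.4 shows that this map is bijective, once 3.3 is known for a symmetric map $\partial B\to Y$ and a continuous extension $|B_0|\to|UY|$. In the proof of 3.3, take
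$$M=\partial B\cup_{\mathrm{Sym}(\mathrm{sd}^r\partial B_0)}\mathrm{Sym}(\mathrm{sd}^rB_0).$$
The map $\partial B_0\to U\partial B$ is a weak equivalence, and so is $K\to U\mathrm{Sym}K$ for a finite ordered complex $K$. This follows from the corresponding covers by faces or simplices, whose intersections are empty or contractible. By the gluing lemma, $|UM|$ is contractible.

Take a fine cubical grid on $|B_0|$. Send each grid vertex to a vertex of $\mathrm{sd}^rB_0$ whose open star contains all the closed grid cubes at that vertex. This defines a face-preserving map from a symmetric box to $\mathrm{Sym}(\mathrm{sd}^rB_0)$. The rest of the proof of 3.3, by 1.1(b) and a collar, is unchanged.

*Colimits.* Let $G$ be the colimit-preserving functor which agrees with $!\mathrm T$ on representables, and let $u\colon G\to{!\mathrm T}$ be the canonical map.

For a finite simplicial complex $K$, the affine map from $|UK|$ to the polyhedron of $K$ is a homotopy equivalence at each stage of the filtration. So $!\mathrm TK$ is $\varrho$ of this polyhedron. By the Brown–Higgins theorem [5], the latter is the colimit of the ω-groupoids of its simplices. Hence $u$ is invertible on $K$.

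For any $X$, the object $X^k$ is a quotient of a sum of representables of dimension $k$. So $G(X^k)$ is a $k$-groupoid. It follows that 4.3 applies to $G\circ\mathrm{Sym}$. Composing unit cubes then assigns a cell of $GX$ to each directed path in $UX$. The proof of 3.6, with $U(X^k)$ in place of the skeleta, shows that the resulting value of a skeletal path is invariant under thin homotopy. We obtain a natural ω-functor $w\colon{!\mathrm TX}\to GX$.

Now consider the functor $FK=\varrho|K|$ on $\mathbf{Smp}$, with the skeletal filtration. It satisfies 4.3 and is acyclic on globes, by 3.1. As in 4.4, $w_F$ sends each directed path to its own class. The natural map $FK\to{!\mathrm T}(\mathrm{Sym}K)$ commutes with $\theta$, by uniqueness. Therefore $uw=1$.

Since $u$ is invertible on representables, $wu=1$ there. By naturality, $wu=1$ on every $GX$. Thus $!\mathrm T\cong G$, which has the stated right adjoint. ∎

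**6.3. Comments.** For simplicial complexes, 6.2 recovers the ω-groupoid of Brown and Higgins. Its further content is the description by combinatorial paths and the preservation of arbitrary colimits, including quotients of simplices by permutation groups.

In the directed case, $\mathrm T_0$ and $\mathrm T_1$ coincide with the functors of [7]. The question of [7], 5.3, now has a precise answer. All directed paths of a simplex give the oriental with its higher cells inverted, and the positive ones give the oriental itself. Accordingly, the right adjoint of $\mathrm T$ agrees with Street's nerve on $(\omega,1)$-categories, while the positive paths of simplices represent Street's nerve on all ω-categories.

These functors do not retain all higher homotopy groups. For the sphere $\Delta[2]/\partial\Delta[2]$, Theorem 4.4 gives the group $\mathbf Z$ of 2-cells and only identities above it, so the Hopf class is not seen. This accords with Simpson's theorem [11] that no strict 3-groupoid models the 3-type of $S^2$.

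## References

[1] F.A. Al-Agl, R. Brown, R. Steiner, *Multiple categories: the equivalence of a globular and a cubical approach*, Adv. Math. 170 (2002), 71–118.

[2] D. Ara, M. Lucas, *The folk model category structure on strict ω-categories is monoidal*, Theory Appl. Categ. 35 (2020), 745–808.

[3] D. Ara, G. Maltsiniotis, *Joint et tranches pour les ∞-catégories strictes*, Mém. Soc. Math. Fr. 165 (2020).

[4] R. Brown, *A new higher homotopy groupoid: the fundamental globular ω-groupoid of a filtered space*, Homology Homotopy Appl. 10 (2008), 327–343.

[5] R. Brown, P.J. Higgins, *Colimit theorems for relative homotopy groups*, J. Pure Appl. Algebra 22 (1981), 11–41.

[6] R. Brown, P.J. Higgins, *The equivalence of ∞-groupoids and crossed complexes*, Cahiers Topologie Géom. Différentielle 22 (1981), 371–386.

[7] M. Grandis, *Higher fundamental functors for simplicial sets*, Cahiers Topologie Géom. Différentielle Catég. 42 (2001), 101–136.

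[8] Y. Guiraud, P. Malbos, *Higher-dimensional normalisation strategies for acyclicity*, Adv. Math. 231 (2012), 2294–2351.

[9] D.M. Kan, *On c.s.s. complexes*, Amer. J. Math. 79 (1957), 449–476.

[10] M. Lucas, *Cubical (ω,p)-categories*, arXiv:1612.07050.

[11] C. Simpson, *Homotopy types of strict 3-groupoids*, arXiv:math/9810059.

[12] R. Steiner, *Omega-categories and chain complexes*, Homology Homotopy Appl. 6 (2004), 175–200.

[13] R. Street, *The algebra of oriented simplexes*, J. Pure Appl. Algebra 49 (1987), 283–335.

[14] K. Strong, *An enriched approach to the strictification of (∞,1)-categories*, arXiv:2510.04254.
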